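\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Number Walls without Zeros over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be an odd prime power which is not a prime. We construct explicit infinite sequences in $\F_q$ all of whose Hankel determinants, of every order and every shift, are nonzero. The corresponding Laurent series violate the $t$-adic Littlewood conjecture with the largest possible constant, and they yield van der Corput--Kronecker sequences which are digital $(0,2)$-sequences. No such sequence exists for $q\leq 4$. We also show that a counterexample to Littlewood's conjecture for pairs of series over a finite field, if there is one, can be made extremal over a finite extension.
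\end{abstract}

\section{Introduction}\label{Section:Intro}

Let $F$ be a field and let $(a_n)_{n\geq0}$ be a sequence in $F$. Its shifted Hankel determinants are
$$H_n^{(l)}=\det\,(a_{l+i+j})_{0\leq i,j<n},\qquad n\geq1,\quad l\geq0.$$
Up to signs and indexing, this array is the {\em number wall} of the sequence. Its zeros measure how well the series $\Theta=\sum_{n\geq0}a_nt^{-n-1}$ and its shifts are approximated by rational functions. To make this precise, put $|f|=2^{\deg f}$ for $f\in F((t^{-1}))$, let $\|f\|$ be the distance from $f$ to $F[t]$, and set
$$C(\Theta)=\inf\left\{|Q|\cdot\|Qt^l\Theta\| : 0\neq Q\in F[t],\ l\geq0\right\}.$$
The $t$-adic Littlewood conjecture of de Mathan and Teuli\'e \cite{dMT} asserts that $C(\Theta)=0$ when $F$ is finite. At the other extreme, we always have $C(\Theta)\leq\frac12$, with equality exactly when the wall has no zeros (Lemma \ref{Lemma:Constant}).

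Over an infinite field a wall without zeros is easy to build, because each new term has only finitely many values to avoid. Over a finite field the number of determinants completed by a new term soon exceeds the number of values available, and it is not clear that such a wall can exist. Our main result is that it does.

\begin{theorem}\label{Theorem:Main}
Let $p$ be an odd prime and $q=p^r$ with $r\geq2$. Fix a non-square $c\in\F_p$ and an element $\xi\in\F_q\setminus\F_p$. Define $g_n\in\F_p$ by $g_0=0$, $g_1=1$ and
$$g_{2n}=c\,g_{2n-2}+g_n,\qquad g_{2n+1}=c\,g_{2n-1}\qquad(n\geq1).$$
Then every shifted Hankel determinant of the sequence
$$a_n=\xi+g_0+g_1+\cdots+g_n$$
is nonzero. Equivalently, $C(\Theta)=\frac12$. Moreover, there are uncountably many sequences in $\F_q$ with this property.
\end{theorem}

The first counterexample to the $t$-adic Littlewood conjecture over a finite field is due to Adiceam, Nesharim and Lunnon \cite{ANL}, who showed that the paperfolding series over $\F_3$ has $C(\Theta)=2^{-4}$. Further characteristics were treated by Garrett and Robertson \cite{GR} and by Adiceam and Badziahin \cite{AB}, and all odd characteristics by Lai and Sprang \cite{LS}. These results bound the size of the blocks of zeros in a wall. The best example known to us from this literature is Lunnon's Pagoda sequence over $\F_3$, whose zeros are isolated (see \cite{Lunnon} and \cite{ANL}). The closest result in which there are no zeros at all is the recent construction \cite{Eight} of a sequence of integers, taking eight values, whose shifted Hankel determinants are all nonzero. That statement is in characteristic zero, and it does not imply non-vanishing modulo any prime.

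Our proof has two steps. In Section \ref{Section:Descent} we produce, over every $\F_p$ with $p$ odd, series which miss the extremal property by at most one degree. The argument is a descent through even and odd parts, a technique used for this conjecture by Lai and Sprang, and for $c=-1$ the series is a form of the Pagoda sequence. In Section \ref{Section:Twist} we remove the remaining zeros all at once. The relevant Pad\'e approximants are defined over $\F_p$, so none of them can take the value $-\xi$ at the point $x=1$. Imposing that value, by what is known for orthogonal polynomials as a Geronimus transformation, is therefore a non-trivial condition at every place in the wall simultaneously.

The second step also applies to the problem of Davenport and Lewis \cite{DL}, who asked whether
$$C(\alpha,\beta)=\inf\left\{|Q|\cdot\|Q\alpha\|\cdot\|Q\beta\| : 0\neq Q\in F[t]\right\}$$
vanishes for all $\alpha,\beta\in F((t^{-1}))$. Over finite fields this is open (see \cite{Hofer2}), and we do not settle it. We do reduce it to its extremal case. Note that $C(\alpha,\beta)\leq\frac14$, as one sees by taking $Q=1$.

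\begin{theorem}\label{Theorem:Pairs}
Suppose that $C(\alpha,\beta)>0$ for a pair of series over a finite field $F$. Then over some finite extension of $F$ there is a pair with $C(\alpha',\beta')=\frac14$.
\end{theorem}

Section \ref{Section:Check} compares Theorem \ref{Theorem:Main} with some determinants computed directly. In Appendix \ref{Section:Small} we show that every wall over $\F_2$, $\F_3$ or $\F_4$ has a zero. Our results leave open the prime fields with at least five elements and the fields of even order $q\geq8$.

\section{The Defect of a Power Series}\label{Section:Defect}

We work with the generating series $A=\sum_{n\geq0}a_nx^n\in F[[x]]$, and write $\ord$ for the order of vanishing at $x=0$. Call a pair of integers $(m,n)$ {\em admissible} if $n\geq0$ and $m\geq n-1$. For an integer $b\geq0$, we say that $A$ has {\em defect at most $b$} if there is no admissible $(m,n)$ for which the conditions
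\begin{equation}\label{Eq:Defect}
Q\neq0,\qquad \deg Q\leq n,\qquad \deg P\leq m,\qquad \ord(QA-P)\geq m+n+b+2
\end{equation}
have a solution $P,Q\in F[x]$. When $m=-1$, the condition on $P$ means that $P=0$.

\begin{lemma}\label{Lemma:Rank}
The series $A$ has defect at most $b$ if and only if, for all $l,n\geq0$, the matrix
$$(a_{l+i+j})_{0\leq i\leq n+b,\ 0\leq j\leq n}$$
has rank $n+1$. In particular, the property is unchanged by extending the field $F$, and $A$ has defect $0$ exactly when every $H_n^{(l)}$ is nonzero.
\end{lemma}

\begin{proof}
Put $l=m-n+1$, so that admissibility means $l,n\geq0$. For a given $Q=\sum_{j=0}^nu_jx^{n-j}$, a polynomial $P$ satisfying (\ref{Eq:Defect}) exists if and only if the coefficient of $x^{m+1+i}$ in $QA$ vanishes for $0\leq i\leq n+b$. This coefficient is $\sum_ja_{l+i+j}u_j$.
\end{proof}

\begin{lemma}\label{Lemma:Constant}
We have $C(\Theta)\leq\frac12$, with equality if and only if every $H_n^{(l)}$ is nonzero.
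\end{lemma}

\begin{proof}
The inequality follows by taking $Q=1$. If $Q=\sum_{j=0}^nu_jt^j$, then for $i\geq0$ the coefficient of $t^{-i-1}$ in $Qt^l\Theta$ is $\sum_ja_{l+i+j}u_j$. So if $\deg Q=n$ and $H_{n+1}^{(l)}\neq0$, we have $\|Qt^l\Theta\|\geq2^{-n-1}$. If instead $H_{n+1}^{(l)}=0$, some nonzero $Q$ of degree at most $n$ has $\|Qt^l\Theta\|\leq2^{-n-2}$, and then $C(\Theta)\leq\frac14$.
\end{proof}

\section{Series of Defect at Most One}\label{Section:Descent}

In this section $F$ is a field of characteristic different from $2$, and $c\in F$ is a non-square. Thus the polynomial
$$D(x)=1-cx^2$$
is irreducible over $F$. For a sequence $\lambda=(\lambda_0,\lambda_1,\dots)$ of nonzero elements of $F$, define
$$G_\lambda(x)=\sum_{k\geq0}\frac{\lambda_k\,x^{2^k}}{D(x)D(x^2)D(x^4)\cdots D(x^{2^k})}\in xF[[x]].$$
If $\lambda'=(\lambda_1,\lambda_2,\dots)$ denotes the shifted sequence, then
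\begin{equation}\label{Eq:Mahler}
D(x)\,G_\lambda(x)=G_{\lambda'}(x^2)+\lambda_0x.
\end{equation}

\begin{proposition}\label{Prop:Descent}
Every $G_\lambda$ has defect at most $1$.
\end{proposition}

\begin{proof}
Suppose not. Among all sequences $\lambda$ and all admissible $(m,n)$, choose a case with $n$ minimal in which there are $P,Q\in F[x]$ with
$$Q\neq0,\qquad\deg Q\leq n,\qquad\deg P\leq m,\qquad\ord(QG_\lambda-P)\geq m+n+3.$$
Put $R=DP-\lambda_0xQ$. Since $n+1\leq m+2$, we have $\deg R\leq m+2$. By Equation \ref{Eq:Mahler}, the series
$$E(x):=D\cdot(QG_\lambda-P)=Q(x)\,G_{\lambda'}(x^2)-R(x)$$
has order at least $m+n+3$.

First we show that $R/Q$ is even. We have
$$Q(-x)E(x)-Q(x)E(-x)=Q(x)R(-x)-Q(-x)R(x).$$
The left side has order at least $m+n+3$, and the right side is a polynomial of degree at most $m+n+2$. So both are zero, and $R/Q\in F(x^2)$. Write $R/Q=u(x^2)/v(x^2)$ with $u,v\in F[x]$ coprime, taking $u=0$ and $v=1$ if $R=0$. The polynomials $u(x^2)$ and $v(x^2)$ are again coprime. Hence
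$$Q=h(x)\,v(x^2),\qquad R=h(x)\,u(x^2)$$
for some nonzero $h\in F[x]$.

Next we show that $D$ divides $h$. The definition of $R$ gives
$$DP=h(x)\left(u(x^2)+\lambda_0x\,v(x^2)\right).$$
Modulo $D$, the second factor on the right is $u(c^{-1})+\lambda_0v(c^{-1})\,x$. This is nonzero, because $u$ and $v$ have no common root. As $D$ is irreducible, it divides $h$. Writing $k=\deg h$, and recalling that $D(0)\neq0$, we obtain
$$2\leq k\leq n,\qquad\ord h\leq k-2.$$

Now set
$$n'=\left\lfloor\frac{n-k}{2}\right\rfloor,\qquad m'=\left\lfloor\frac{m+2-k}{2}\right\rfloor.$$
Then $0\leq n'<n$ and $m'\geq n'$, so $(m',n')$ is admissible. Also $v\neq0$, $\deg v\leq n'$ and $\deg u\leq m'$. Since $E(x)=h(x)\cdot(vG_{\lambda'}-u)(x^2)$ and $2(m'+n')\leq m+n+2-2k$, we have
\begin{align*}
2\ord(vG_{\lambda'}-u)&\geq(m+n+3)-(k-2)\\
&\geq2(m'+n')+k+3\\
&\geq2(m'+n')+5.
\end{align*}
Therefore $\ord(vG_{\lambda'}-u)\geq m'+n'+3$. This contradicts the minimality of $n$.
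\end{proof}

\section{Lowering the Defect by Extending the Constants}\label{Section:Twist}

The next proposition holds over an arbitrary field $F$.

\begin{proposition}\label{Prop:Twist}
Suppose that $G\in F[[x]]$ has defect at most $b$, where $b\geq1$. Let $F'$ be an extension of $F$ and let $\xi\in F'\setminus F$. Then
$$A=\frac{G+\xi}{1-x}\in F'[[x]]$$
has defect at most $b-1$.
\end{proposition}

\begin{proof}
Suppose that $(m,n)$ is admissible and that $P,Q\in F'[x]$ satisfy
$$Q\neq0,\qquad\deg Q\leq n,\qquad\deg P\leq m,\qquad\ord(QA-P)\geq m+n+b+1.$$
Put $R=(1-x)P-\xi Q$. Then $QG-R=(1-x)(QA-P)$, and so
\begin{equation}\label{Eq:QR}
\deg Q\leq n,\qquad\deg R\leq m+1,\qquad\ord(QG-R)\geq m+n+b+1.
\end{equation}

We claim that $R/Q$ is defined over $F$. The conditions (\ref{Eq:QR}) are linear in $(Q,R)$ and have coefficients in $F$. Expanding $(Q,R)$ in a basis of $F'$ over $F$, we find a solution $(Q_1,R_1)$ of (\ref{Eq:QR}) in $F[x]$ with $Q_1\neq0$. The polynomial
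$$Q_1R-QR_1=Q\,(Q_1G-R_1)-Q_1\,(QG-R)$$
has degree at most $m+n+1$. Its order is at least $m+n+2$, because $b\geq1$. So it vanishes, and the claim follows.

Write $R/Q=u/v$ with $u,v\in F[x]$ coprime. Then $Q=hv$ and $R=hu$ for some nonzero $h\in F'[x]$, and
$$(1-x)P=h\cdot(u+\xi v).$$
The values $u(1)$ and $v(1)$ lie in $F$ and are not both zero. Since $\xi\notin F$, we have $u(1)+\xi v(1)\neq0$. Hence $1-x$ divides $h$, and in particular $n\geq1$.

Thus $Q_2=Q/(1-x)$ and $R_2=R/(1-x)$ are polynomials, and
$$Q_2\neq0,\qquad\deg Q_2\leq n-1,\qquad\deg R_2\leq m,$$
$$\ord(Q_2G-R_2)\geq m+(n-1)+b+2.$$
The pair $(m,n-1)$ is admissible. This is a contradiction, since by Lemma \ref{Lemma:Rank} the series $G$ still has defect at most $b$ over $F'$.
\end{proof}

\section{Proofs of the Main Results}\label{Section:Main}

\subsection{Walls without Zeros}

\begin{proof}[Proof of Theorem \ref{Theorem:Main}]
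Take $F=\F_p$ and $F'=\F_q$. By Propositions \ref{Prop:Descent} and \ref{Prop:Twist}, the series
$$A_\lambda=\frac{G_\lambda+\xi}{1-x}$$
has defect $0$ for every sequence $\lambda$ in $\F_p^\times$. It does not matter that $c$ may become a square in $\F_q$, since Proposition \ref{Prop:Descent} is applied over $\F_p$. By Lemmas \ref{Lemma:Rank} and \ref{Lemma:Constant}, the coefficients of $A_\lambda$ have no vanishing Hankel determinant, and the associated Laurent series has $C(\Theta)=\frac12$.

When every $\lambda_k$ equals $1$, Equation \ref{Eq:Mahler} reads $(1-cx^2)G(x)=G(x^2)+x$. Comparing coefficients shows that $G=\sum g_nx^n$, with $g_n$ as in the theorem. Hence $A_\lambda=\sum a_nx^n$.

Finally, if two sequences $\lambda$ and $\mu$ first differ at the index $k$, then $G_\lambda-G_\mu$ has order exactly $2^k$. So the $A_\lambda$ are distinct. There are uncountably many of them because $p\geq3$.
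\end{proof}

For half of the primes the sequence has a closed form. Let $(f_n)$ be the paperfolding sequence: for $n\geq1$ put $f_n=1$ if the odd part of $n$ is congruent to $1$ modulo $4$, and $f_n=0$ otherwise. Put $f_0=f_{-1}=0$.

\begin{corollary}\label{Cor:Paperfolding}
Let $p\equiv3\pmod4$ and $\xi\in\F_q\setminus\F_p$. Then the $2$-automatic sequence $a_n=\xi+f_n+f_{n-1}$ has no vanishing shifted Hankel determinant.
\end{corollary}

\begin{proof}
The series $\Lambda=\sum f_nx^n$ satisfies $\Lambda(x)=\Lambda(x^2)+x/(1-x^4)$. So $G=(1-x^2)\Lambda$ satisfies $G(0)=0$ and $(1+x^2)G(x)=G(x^2)+x$. Its coefficients are therefore the $g_n$ of Theorem \ref{Theorem:Main} for the non-square $c=-1$. Their partial sums are the coefficients of $G/(1-x)=(1+x)\Lambda$.
\end{proof}

There is also a consequence for uniform distribution. The {\em van der Corput--Kronecker sequence} of $\Theta$ is the two-dimensional digital sequence over $\F_q$ whose generating matrices are the identity and $(a_{i+j})_{i,j\geq0}$. It is known to have low discrepancy when $C(\Theta)>0$ (see \cite{Robertson} and \cite{Hofer1}). For our series its quality parameter, in the sense of \cite[Chapter 4]{Niederreiter}, is the best possible.

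\begin{corollary}
For $\Theta$ as in Theorem \ref{Theorem:Main}, the van der Corput--Kronecker sequence is a digital $(0,2)$-sequence over $\F_q$.
\end{corollary}

\begin{proof}
Take the first $l$ rows of the identity and the first $n$ rows of $(a_{i+j})$, and keep the first $l+n$ columns. The $(0,2)$ condition is that this square matrix be nonsingular for all $l$ and $n$. Its determinant is $1$ if $n=0$, and $H_n^{(l)}$ otherwise.
\end{proof}

\subsection{Pairs of Series}

\begin{proof}[Proof of Theorem \ref{Theorem:Pairs}]
Fix integers $d,e\geq0$. For $N\in\Z$, let $V(N)$ be the $F$-vector space of triples of polynomials $(X,Y,Z)$ with
$$\deg X<d,\qquad\deg Y<e,\qquad|X\alpha+Y\beta-Z|<2^{-N}.$$
If $N\leq0$, then $\dim V(N)=d+e-N$. If $N>0$, then $Z$ is determined by $(X,Y)$, and $V(N)$ is cut out by $N$ linear conditions on $(X,Y)$, namely the vanishing of the coefficients of $t^{-1},\dots,t^{-N}$ in $X\alpha+Y\beta$. A linear relation among these conditions is a polynomial $Q\neq0$ of degree less than $N$ such that the coefficient of $t^{-1}$ in $Q(X\alpha+Y\beta)$ vanishes for all $X$ and $Y$. Equivalently,
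\begin{equation}\label{Eq:Relation}
Q\neq0,\qquad\deg Q<N,\qquad\|Q\alpha\|<2^{-d},\qquad\|Q\beta\|<2^{-e}.
\end{equation}
Choose an integer $M\geq0$ with $2^{-M}\leq C(\alpha,\beta)$. Then (\ref{Eq:Relation}) has no solution for $N=d+e-M$. Hence
$$\dim V(d+e-M)=M\qquad\text{for all }d,e\geq0.$$

Let $F'$ be the cubic extension of $F$, with basis $1,\xi,\eta$. Put
$$\alpha_1=\frac{\alpha+\xi}{t},\qquad\beta_1=\frac{\beta+\eta}{t},$$
and let $V_1(N)$ be the corresponding spaces over $F'$. The map
$$(X,Y,Z)\longmapsto(X,\ Y,\ tZ-\xi X-\eta Y)$$
identifies $V_1(N+1)$ with the kernel of the linear form $Z(0)+\xi X(0)+\eta Y(0)$ on $V(N)\otimes F'$. If $V(N)\neq0$, this form is nonzero. Indeed, take a nonzero triple in $V(N)$ and divide it by the largest power of $t$ which divides all three entries. The result still lies in $V(N)$, its constant terms lie in $F$, and they are not all zero. It follows that
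$$\dim V_1(N+1)=\max\{\dim V(N)-1,\ 0\}.$$

The pair $(\alpha_1,\beta_1)$ does not depend on $d$, $e$ or $N$. Performing the construction $M$ times, we reach a pair $(\alpha',\beta')$ over a finite extension of $F$ whose spaces satisfy $V'(d+e)=0$ for all $d,e\geq0$. The $d+e$ conditions which define $V'(d+e)$ are then independent. So for this pair (\ref{Eq:Relation}) has no solution with $N=d+e$.

Now let $Q\neq0$. Taking $d$ or $e$ large shows that $\|Q\alpha'\|$ and $\|Q\beta'\|$ are nonzero. Write them as $2^{-d-1}$ and $2^{-e-1}$. Then $\deg Q\geq d+e$, and so $|Q|\cdot\|Q\alpha'\|\cdot\|Q\beta'\|\geq\frac14$.
\end{proof}

\section{A Check on Small Determinants}\label{Section:Check}

Corollary \ref{Cor:Paperfolding} can be tested for all $p\equiv3\pmod4$ at once, by treating $\xi$ as an indeterminate over $\Z$. The sequence $f_n+f_{n-1}$ begins
$$0,\ 1,\ 2,\ 1,\ 1,\ 2,\ 1,\ 0,\ 1,\ \dots$$
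Adding $\xi$ to every entry of a matrix is a change of rank one, so each $H_n^{(l)}$ has the form $y+z\xi$ with $y,z\in\Z$. The corollary says that no prime $p\equiv3\pmod4$ divides both $y$ and $z$. The first values are as follows.

\begin{center}
\begin{tabular}{c|ccccc}
 & $l=0$ & $l=1$ & $l=2$ & $l=3$ & $l=4$\\ \hline
$n=1$ & $\xi$ & $1+\xi$ & $2+\xi$ & $1+\xi$ & $1+\xi$\\
$n=2$ & $-1$ & $-3-2\xi$ & $1+\xi$ & $1+\xi$ & $-3-2\xi$\\
$n=3$ & $-5-4\xi$ & $-4-3\xi$ & $-4-3\xi$ & $-5-4\xi$ & $-4-4\xi$
\end{tabular}
\end{center}

\noindent
The prime $3$ divides $y$ in some entries and $z$ in others, but never both. The first row shows that no choice of $\xi\in\F_3$ would work, and the last entry shows that this sequence fails in characteristic $2$.

\appendix

\section{Fields with at Most Four Elements}\label{Section:Small}

\begin{proposition}
If $q\leq4$, every infinite sequence in $\F_q$ has a vanishing shifted Hankel determinant.
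\end{proposition}

\begin{proof}
Suppose that no determinant vanishes. If $q=2$, then every $a_l$ equals $1$, and $H_2^{(0)}=0$. If $q=3$, then $a_l=\pm1$, and $H_2^{(l)}\neq0$ forces $a_{l+2}=-a_l$. Hence $H_3^{(0)}=0$.

Let $q=4$, and let $\omega$ generate $\F_4^\times$. Put $w_n(j)=H_n^{(j-n)}$ and $w_0(j)=1$. We consider only $n\leq7$ and sufficiently large $j$. The Desnanot--Jacobi identity gives
$$\frac{w_{n+1}(j)\,w_{n-1}(j)}{w_n(j)^2}=\frac{w_n(j-1)\,w_n(j+1)}{w_n(j)^2}-1\qquad(n\geq1).$$
Write the fraction on the right as $\omega^{s_n(j)}$, with $s_n(j)\in\Z/3\Z$. Then $s_0=0$. For $n\geq1$ the left side is nonzero, so $s_n(j)=\pm1$, and the left side equals $\omega^{-s_n(j)}$. Taking logarithms to the base $\omega$, and then second differences in $j$, we get
$$s_{n+1}(j)=s_n(j)-s_n(j-1)-s_n(j+1)-s_{n-1}(j).$$
In particular,
\begin{align*}
s_2(j)&=s_1(j)-s_1(j-1)-s_1(j+1),\\
s_3(j)&=s_1(j-2)+s_1(j-1)-s_1(j)+s_1(j+1)+s_1(j+2).
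\end{align*}

Divide $s_1$ into maximal runs of equal signs. A run of length $1$ gives a zero of $s_2$. Once these are excluded, a run of length $2$, or of length at least $5$, gives a zero of $s_3$. So every run has length $3$ or $4$. On a run of $+1$'s the recurrence then gives the following values, and on a run of $-1$'s it gives their negatives.

\begin{center}
\begin{tabular}{c|c|c}
 & length $3$ & length $4$\\ \hline
$s_2$ & $(1,-1,1)$ & $(1,-1,-1,1)$\\
$s_3$ & $(-1,-1,-1)$ & $(-1,1,1,-1)$\\
$s_4$ & $(1,-1,1)$ & $(-1,-1,-1,-1)$
\end{tabular}
\end{center}

\noindent
At an inner position of a run of length $4$ we find $s_5=-1+2-1=0$. Hence every run has length $3$, and $s_4=s_2$. The recurrence now gives $s_5=s_1$ and $s_6=s_0=0$, which is a contradiction.
\end{proof}

\end{document}
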